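\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\A{\mathcal A}\def\B{\mathcal B}\def\G{\mathcal G}\def\T{\mathcal T}
\def\F{\mathcal F}\def\Hk{\mathcal H}
\def\om{\omega}\def\Om{\Omega}\def\lam{\lambda}\def\eps{\varepsilon}
\def\one{\mathbf 1}\def\so{\mathsf s}\def\ra{\mathsf r}
\def\vol{\operatorname{vol}}\def\pr{\operatorname{pr}}

\begin{document}

\title{Second Order Ergodic Theorem for General Substitution Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

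\begin{abstract}
We prove the second-order ergodic theorem for every self-affine substitution tiling system of finite local complexity and every ergodic measure that is positive and finite on an open set. The averaging sets are adapted to the expansion; for self-similar systems they may be the balls of any norm. We also prove the theorem for all symbolic substitutions, where the normalization may involve a logarithm. For self-affine block substitutions and ordinary balls, the theorem holds exactly when a uniform fibre condition is met. Otherwise no normalization and no positive summation method gives convergence.
\end{abstract}

\maketitle

\section{Introduction}

The ergodic sums of a conservative ergodic transformation of an infinite measure space cannot be normalized by constants so as to converge almost everywhere to the integral \cite[Theorem 2.4.2]{A}, and the same is true of symmetric sums \cite{AKW}. A second-order ergodic theorem recovers the integral by averaging the normalized sums once more, on the logarithmic scale.

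Medynets and Solomyak \cite{MS} proved such a theorem for non-primitive substitution tilings of $\R^d$. They assume that the expansion is a similarity, and that the substitution has finite local complexity (FLC), is admissible and has a non-periodic border. They also need the growth exponent $\alpha$ to exceed $d-1$. We remove these restrictions, and we show that the theorem can fail in a strong sense when the averaging sets do not match the expansion.

Let $\varphi$ be an expanding linear map of $\R^d$. A \emph{gauge} for $\varphi$ is a continuous proper function $q:\R^d\to[0,\infty)$ such that
$$q(\varphi^ny)=\lam^nq(O^ny)\qquad(n\ge0,\ y\in\R^d)$$
for some $\lam>1$ and some $O\in GL_d(\R)$ generating a relatively compact group. If $\varphi$ is conjugate to a similarity, then every norm is a gauge, with $O=\varphi/\lam$. Every $\varphi$ has a gauge with $O=I$: take $q(y)=\sum_{n\in\Z}\lam^n\chi(\varphi^{-n}y)$, where $0\le\chi\in C_c(\R^d\setminus\{0\})$ is positive on a sufficiently wide annulus. The remaining terminology is explained in Section~\ref{SecTilings}.

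\begin{theorem}\label{ThmTilings}
Let $\Om$ be a tiling space of a tile substitution with expansion $\varphi$, and let $\mu$ be an ergodic invariant measure on $\Om$. Assume one of the following:
\begin{itemize}
\item[(H1)] $\Om$ has FLC, and $\mu$ is positive and finite on some open set;
\item[(H2)] some prototile has positive and finite frequency.
\end{itemize}
Then for every gauge $q$ for $\varphi$ there are $\alpha\ge0$ and $c>0$ such that, for every $f\in L^1(\mu)$ and $\mu$-a.e.\ $\T$,
\begin{equation}\label{EqMain}
\lim_{t\to\infty}\frac1{\log t}\int_1^t\frac{\int_{q(y)\le R}f(\T-y)\,dy}{cR^\alpha}\,\frac{dR}R=\int_\Om f\,d\mu .
\end{equation}
Here $\alpha=\log\rho/\log\lam$, where $\rho$ is the spectral radius of an irreducible block of the substitution matrix (taken after collaring in case {\rm(H1)}). We have $\alpha>0$ unless $\mu$ is carried by a single orbit.
\end{theorem}

Condition (H2) does not involve FLC, and it holds for the measures treated in \cite{MS}. In (H1), FLC cannot be dropped (Example~\ref{ExFLC}).

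For symbolic substitutions, the method of \cite{MS} needs a strictly positive left eigenvector, and the first open question there concerns substitutions without one. The next theorem answers it. We write $X_\sigma$ for the set of two-sided sequences all of whose subwords occur in the words $\sigma^n(a)$, and $T$ for the shift.

\begin{theorem}\label{ThmSymbolic}
Let $\sigma:\A\to\A^+$ be any substitution on a finite alphabet. Let $\nu$ be a non-atomic ergodic invariant measure on $X_\sigma$ that is positive and finite on some open set. Then there are $\alpha\in(0,1]$, an integer $p\ge0$ and $c>0$ such that, for every $f\in L^1(\nu)$ and $\nu$-a.e.\ $x$,
$$\lim_{n\to\infty}\frac1{\log n}\sum_{k=2}^n\frac{\sum_{i=0}^{k-1}f(T^ix)}{c\,\big(k/(\log k)^p\big)^\alpha}\,\frac1k=\int_{X_\sigma}f\,d\nu .$$
\end{theorem}

The logarithmic factor does occur (Example~\ref{ExSymbolic}). The second question of \cite{MS}, on convergence in distribution along subsequences, is answered by Theorem~\ref{ThmLaw}.

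It is natural to ask whether \eqref{EqMain} holds with ordinary balls for all self-affine systems. It does not. We settle the question completely for \emph{block substitutions}, in which the prototiles are labelled unit cubes and $\varphi$ is diagonal with integer entries at least $2$.

\begin{theorem}\label{ThmBlock}
Let $\G$ be a block substitution in $\R^d$, and let $\mu$ be an ergodic invariant measure on $\Om_\G$ that is positive and finite on some open set.

{\rm(i)} If the graph associated with $\mu$ has uniform fibres (Definition~\ref{DefUniform}), then \eqref{EqMain} holds for every norm $q$, with $\alpha$ given by \eqref{EqAlpha} and some $c>0$.

{\rm(ii)} Otherwise there is a random pair of tilings $(\T,\T')$, each with law absolutely continuous with respect to $\mu$, such that for every norm $q$ and every non-zero $f\ge0$ in $L^1(\mu)$,
$$\lim_{R\to\infty}\frac{\int_{q(y)\le R}f(\T-y)\,dy}{\int_{q(y)\le R}f(\T'-y)\,dy}=0\quad\text{almost surely.}$$
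Consequently, if $w_t$ are positive measures on $[1,\infty)$ with $w_t([1,R])\to0$ as $t\to\infty$ for each $R$, then $\int\!\int_{q(y)\le R}f(\T-y)\,dy\,dw_t(R)$ cannot converge a.e.\ to a positive finite limit.
\end{theorem}

Thus in case (ii) it does not help to replace $cR^\alpha$ by another function, or to replace the logarithmic average by a slower one.

The first second-order theorem for a substitution is Fisher's \cite{F}, for $0\mapsto000$, $1\mapsto101$. As far as we know, \cite{MS} has remained the most general result for substitutions. Theorems of this kind for other systems are in \cite{ADF,LS,FT}. Infinite invariant measures of substitution systems were described by eigenvectors in \cite{BKMS,CS}, and Proposition~\ref{PropMarked} follows that pattern. The border condition of \cite{CS,MS} serves to ensure recognizability. Walton \cite{W} has since proved recognizability of non-periodic FLC tilings without it. We do not use recognizability at all.

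As in \cite{BF,F,MS}, convergence in Theorems~\ref{ThmTilings} and~\ref{ThmSymbolic} comes from Birkhoff's theorem for the renormalization. We first lift the measure to a space of hierarchies. We then show that the rescaled occupation measure of any integrable function follows a stationary sequence of fractal measures; compare the asymptotic formula of Bufetov and Solomyak \cite{BS} for primitive tilings. The logarithmic average has a continuous kernel, so no boundary estimate is needed.

For Theorem~\ref{ThmBlock}(ii) we alter the hierarchy at a sparse random set of levels. The set is thin enough to keep the law absolutely continuous, as in Kakutani's theorem on product measures, and thick enough to change the growth of ergodic integrals. Peres \cite{P} used perturbed product measures for a related purpose on self-affine carpets, and the resulting obstruction resembles squashability \cite{A}. Uniform fibre conditions are familiar from the dimension theory of such sets \cite{McM,KP,Fe}; see \cite{MX} for dimensions of discrete self-affine sets. The projections that matter here are opposite to those that matter at small scales. In particular, $\alpha$ need not be the dimension of the graph-directed set (Example~\ref{ExCarpet}).

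Section~\ref{SecTilings} reduces tiling systems to a Markov model, which is studied in Section~\ref{SecTransverse}. The three theorems are proved in Sections~\ref{SecMain}, \ref{SecSymbolic} and~\ref{SecBlock}. Examples are collected in Section~\ref{SecExamples}.

\section{Tiling Dynamical Systems}\label{SecTilings}

\subsection{Tiling Space}
Fix a finite set $\A$ of \emph{prototiles}. These are compact subsets of $\R^d$ with distinct labels, each the closure of its interior and containing $0$ in its interior. The tile $a+z$ has \emph{type} $a\in\A$ and \emph{position} $z\in\R^d$. A \emph{tiling} is a cover of $\R^d$ by tiles with disjoint interiors.

Let $\varphi$ be a linear map with all eigenvalues outside the unit circle. We fix a norm with $|\varphi^{-1}|<1$ and write $B_r$ for its closed balls about $0$. A \emph{tile substitution} $\G$ is given by a finite directed graph on $\A$. Each edge $e$ has a source $\so(e)$, a range $\ra(e)$ and a \emph{digit} $u(e)\in\R^d$, and for each $a$ the tiles
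$$\G(a)=\{\so(e)+u(e):\ \ra(e)=a\}$$
have disjoint interiors and union $\varphi(a)$. Edges thus lead from a child to its parent. We put $\G(a+z)=\G(a)+\varphi z$ and apply $\G$ to tilings tile by tile. The $(a,b)$ entry of the \emph{substitution matrix} counts the edges from $a$ to $b$.

Tilings converge if, for each type, the counting measures on the positions converge vaguely. The set of all tilings is then compact and metrizable, and $\G$ and the translations are continuous. By a \emph{tiling space} of $\G$ we mean any closed translation-invariant set $\Om$ with $\G(\Om)=\Om$. By compactness, one example is the set $\Om_\G$ of tilings that are limits of translates of the patches $\G^n(a)$. The spaces of \cite{CS,MS} are also examples \cite[Lemma 2.8]{CS}. We say that $\Om$ has \emph{FLC} if, for each $R$, only finitely many patches of diameter at most $R$ occur in $\Om$, up to translation. In that case our topology is the usual one.

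\subsection{Invariant Measures}
All invariant measures are Borel and $\sigma$-finite. Suppose that $\R^d$ acts on $(X,\mu)$ by measure-preserving maps $x\mapsto x-y$. Let $Z(x)\subset\R^d$ be a locally finite set that depends measurably on $x$ and is \emph{equivariant}, that is, $Z(x-y)=Z(x)-y$. The number
$$\frac1{\vol U}\int_X\#(Z(x)\cap U)\,d\mu(x)\in[0,\infty]$$
is the same for all bounded Borel sets $U$ of positive volume. It is the \emph{frequency} of $Z$. It is countably additive in $Z$ and unchanged when $Z$ is shifted by a fixed vector. The frequency of a prototile or patch is that of its set of positions.

\begin{lemma}\label{LemCollar}
A system satisfying {\rm(H1)} is isomorphic to one with the same expansion that satisfies {\rm(H2)}.
\end{lemma}

\begin{proof}
The sets $\{\T: P+z\subset\T\text{ for some }z\in U\}$, with $P$ a patch and $U$ a small open ball, form a base of the topology. Hence some patch $P$ has positive finite frequency. We now use the standard collaring construction. Take $r$ larger than the diameter of $P$, and label each tile by the configuration of tiles within distance $r$ of it. By FLC there are finitely many labels. Since $|\varphi^{-1}|<1$, the label of a tile determines those of its children, so the relabelled tilings form a tiling space of a new substitution. The frequency of $P$ is a finite sum of frequencies of new prototiles.
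\end{proof}

The next lemma takes the place of recognizability.

\begin{lemma}\label{LemLift}
Let $\R^d$ or $\Z$ act continuously on compact metric spaces $X$ and $\Om$, and let $\pr:X\to\Om$ be a continuous equivariant surjection. Every ergodic invariant measure $\mu$ on $\Om$ that is positive and finite on an open set is the image of an ergodic invariant measure on $X$.
\end{lemma}

\begin{proof}
The union $W$ of the translates of the open set has full measure, and $\mu$ is a Radon measure on $W$. Consider the Radon measures on $\pr^{-1}W$ with image $\mu$. They form a convex set. It is non-empty because $\pr$ has a Borel section, and vaguely compact because $\pr$ is proper. By the Markov--Kakutani and Krein--Milman theorems, its invariant members have an extreme point $\hat\mu$. If $A$ is an invariant set, then $\pr_*(\hat\mu|_A)\le\mu$ is invariant, so it equals $t\mu$ for a constant $t$. Extremality forces $t\in\{0,1\}$, so $A$ or its complement is null.
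\end{proof}

\subsection{Hierarchical Structure}
Let $(\B,E)$ be a finite graph with primitive matrix $B$ of spectral radius $\rho\ge1$. Choose positive vectors with $B\xi=\rho\xi$, $\zeta B=\rho\zeta$ and $\sum_b\xi_b=\sum_b\zeta_b\xi_b=1$. Let $\Sigma^+$ and $\Sigma$ be the spaces of one-sided and two-sided paths $\om=(\om_n)$, where $\ra(\om_n)=\so(\om_{n+1})$, and let $S$ be the left shift. Define
$$\PP_0[\om_0\dots\om_{n-1}]=\rho^{-n}\xi_{\ra(\om_{n-1})},\qquad
\PP[\om_0\dots\om_{n-1}]=\zeta_{\so(\om_0)}\rho^{-n}\xi_{\ra(\om_{n-1})}.$$
These are equivalent probability measures on $\Sigma^+$. The second is the Parry measure, a stationary mixing Markov measure. We extend it to $\Sigma$, write $\EE$ for its expectation, and regard functions on $\Sigma^+$ as functions on $\Sigma$. We write $\om'\sim\om$ if two one-sided paths agree from some index on.

Fix an integer $p\ge0$ and put $L_n=(n+1)^p\varphi^n$. Let $u_n(e)$ and $u(e)$, for $e\in E$, be vectors such that $L_n^{-1}u_n(e)\to u(e)$. Put
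$$\Delta(\om,\om')=\sum_{n\ge0}\big(u_n(\om_n')-u_n(\om_n)\big)\qquad(\om'\sim\om).$$

\begin{definition}
A \emph{marked system} with these data is an ergodic measure-preserving $\R^d$-action on a standard space $(X,\mu)$, with an equivariant set $Z(x)$ whose points carry (measurably and equivariantly) \emph{addresses} in $\Sigma^+$, such that the following hold on an invariant set of full measure.
\begin{itemize}
\item[(M1)] The points with address in a Borel set $A$ have frequency $\PP_0(A)$.
\item[(M2)] $Z(x)$ is a disjoint union of $J$ \emph{families}, where $J$ is a finite constant. The family of a point $z$ with address $\om$ consists of the distinct points $z+\Delta(\om,\om')$, $\om'\sim\om$.
\item[(M3)] $\#(Z(x)\cap L_nB_1)\le C\rho^n$ for all $n\ge0$.
\item[(M4)] For each $r$ there are Borel sets $A_\ell\subset\Sigma^+$ with $\PP(A_\ell)\to0$ such that, if $\Delta(\om,\om')\in L_nB_r$ and $S^n\om\notin A_\ell$, then $\om'_j=\om_j$ for all $j\ge n+\ell$.
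\end{itemize}
\end{definition}

By equivariance, (M3) extends to all sets $y+L_nB_r$, with a constant depending on $r$. By (M1), a Borel property of paths holds $\PP$-a.e.\ if and only if, for a.e.\ $x$, it holds for all addresses in $Z(x)$.

\begin{proposition}\label{PropMarked}
Assume {\rm(H2)}. After replacing $\G$ by a power and $\mu$ by a multiple, $(\Om,\mu)$ is a measure-preserving factor of a marked system. Its graph is a strongly connected component of the graph of $\G$, and it has $p=0$ and $u_n(e)=\varphi^nu(e)$.
\end{proposition}

\begin{proof}
(1) Pass to a power for which the matrix of each strongly connected component is primitive or zero. Let
$$X=\{(\T_n)_{n\ge0}:\ \T_n\in\Om,\ \G(\T_{n+1})=\T_n\},\qquad (\T_n)-y=(\T_n-\varphi^{-n}y).$$
The map to $\T_0$ is onto. Let $a$ be the prototile in (H2). The tilings with a tile of type $a$ positioned in a small open ball form an open set of positive finite measure. So Lemma~\ref{LemLift} gives an ergodic lift to $X$, which we also call $\mu$.

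Each tile of $\T_0$ has an ancestor in every $\T_n$, and hence an address $\om$ in the graph of $\G$. If $z_n$ is the position of the $n$th ancestor, then
\begin{equation}\label{EqPosition}
z_0=\varphi^nz_n+\sum_{j<n}\varphi^ju(\om_j).
\end{equation}

(2) For a component $\B$ and $b\in\B$, let $\mu_n(b)$ be the frequency of the points $\varphi^nz$ such that $b+z\in\T_n$ and all ancestors of this tile have types in $\B$. By \eqref{EqPosition}, $\mu_n(b)$ is also the frequency of the tiles whose address begins with a given path of length $n$ ending at $b$ and stays in $\B$ afterwards. Moreover $\mu_n=B\mu_{n+1}$, where $B$ is the matrix of $\B$.

Every address eventually stays in one component. Applying countable additivity to the tiles of type $a$, we find $\B$, $b$ and $k$ with $0<\mu_k(b)<\infty$. We have $\mu_k=B^j\mu_{k+j}$, and $B^j>0$ for large $j$, so all the vectors $\mu_n$ are finite. They lie in $\bigcap_jB^j[0,\infty)^\B$, which is the ray through $\xi$ by the Perron--Frobenius theorem. After scaling, $\mu_n=\rho^{-n}\xi$. Let $Z(x)$ be the set of positions of the tiles of $\T_0$ whose whole address lies in $\B$. Then (M1) holds.

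(3) Put two points of $Z(x)$ in the same family if their tiles have a common ancestor. By \eqref{EqPosition}, families have the form required in (M2). For reasons of volume, at most $J_0$ tiles of any tiling meet $B_1$, where $J_0$ depends only on $\A$. So the points of $Z(x)\cap\varphi^nB_1$ have at most $J_0$ ancestors in $\T_n$. Each of these has $O(\rho^n)$ descendants in $Z(x)$, which gives (M3). Letting $n\to\infty$ shows that there are at most $J_0$ families. Their number is invariant, hence a.e.\ constant, and (M2) follows.

(4) We have $|\varphi^{-n}\Delta(\om,\om')-\Delta(S^n\om,S^n\om')|\le C$. Let $A_\ell$ be the set of $\om$ for which some $\om'\sim\om$ with $|\Delta(\om,\om')|\le r+C$ differs from $\om$ at an index $\ge\ell$. For fixed $\om$, the tiles $\so(\om_0')+\Delta(\om,\om')$ have disjoint interiors, so only finitely many $\om'$ satisfy this bound. Thus $A_\ell$ decreases to the empty set, and (M4) holds.
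\end{proof}

\begin{remark}\label{RemJ}
Suppose that, for some $b\in\B$ and some $k$, a tile with type in $\B$ lies in the interior of $\G^k(b)$. This is the situation of \cite{MS}. The corresponding path occurs infinitely often in almost every address, so the inflated ancestors of a marked tile exhaust $\R^d$. Hence $J=1$.
\end{remark}

\section{Transverse Dynamics}\label{SecTransverse}

Fix a marked system. A \emph{test family} is a uniformly bounded, equicontinuous set $\Hk$ of functions on $\R^d$ supported in a common ball. We will compare the measures
$$\eta_{n,\om}=\rho^{-n}\sum_{\om'\sim\om}\delta_{L_n^{-1}\Delta(\om,\om')},\qquad
\eta_{n,x}=\rho^{-n}\sum_{z\in Z(x)}\delta_{L_n^{-1}z}$$
with the rescaled occupation measures of $f\in L^1(\mu)$, given by
$$\eta^f_{n,x}(h)=\rho^{-n}\int_{\R^d}h(L_n^{-1}y)f(x-y)\,dy.$$

\subsection{Limit Measures}
For $\om\in\Sigma$, consider the two-sided paths $\om'$ that agree with $\om$ at all large indices. For $k\in\Z$, give mass $\rho^k\zeta_{\so(\om'_k)}$ to the set of paths that agree with $\om'$ from index $k$ on. Since $\zeta B=\rho\zeta$, this defines a measure. Let $\kappa_\om$ be its image under
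$$\om'\mapsto\sum_{j\in\Z}\varphi^j\big(u(\om'_j)-u(\om_j)\big),$$
and put $\gamma=\int\kappa_\om\,d\PP(\om)$. The measure $\kappa_\om$ plays the role of the Hausdorff measure on the ``cantorization'' in \cite{MS}. It charges every neighbourhood of $0$, and
\begin{equation}\label{EqScaling}
\kappa_\om(\varphi A)=\rho\,\kappa_{S\om}(A),\qquad\gamma(\varphi A)=\rho\,\gamma(A).
\end{equation}

\begin{lemma}\label{LemLimit}
There is $C$ such that $\sup_y\kappa_\om(y+B_1)\le C$ for a.e.\ $\om$. For every test family $\Hk$ there are functions $\psi_\ell\ge0$ with $\EE\psi_\ell\to0$, and numbers $\eps_{n,\ell}$ with $\lim_n\eps_{n,\ell}=0$, such that
$$\sup_{h\in\Hk}|\eta_{n,\om}(h)-\kappa_{S^n\om}(h)|\le\eps_{n,\ell}+\psi_\ell(S^n\om)\quad\text{a.e.}$$
\end{lemma}

\begin{proof}
Let $\eta^\ell_{n,\om}$ be the part of $\eta_{n,\om}$ that comes from paths agreeing with $\om$ from index $n+\ell$ on. Let $\kappa^\ell_\om$ be the part of $\kappa_\om$ that comes from paths agreeing with $\om$ from index $\ell$ on.

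Fix $k$ and $\ell$, and sort the paths in $\eta^\ell_{n,\om}$ by their restriction to $[n-k,n+\ell)$. If this restriction starts at the vertex $b$, the class has mass $\rho^{-n}\sum_a(B^{n-k})_{ab}$. This tends to $\rho^{-k}\zeta_b$, the mass of the corresponding class for $\kappa^\ell_{S^n\om}$. Furthermore, $L_n^{-1}u_{n+j}(e)\to\varphi^ju(e)$ for each fixed $j$, and $|L_n^{-1}u_{n-j}(e)|\le C|\varphi^{-1}|^j$ for $0\le j\le n$. Hence both classes are mapped to within $C|\varphi^{-1}|^k+o(1)$ of the same point. Letting $n\to\infty$ and then $k\to\infty$, we obtain
\begin{equation}\label{EqTruncated}
\eta^\ell_{n,\om}(h)-\kappa^\ell_{S^n\om}(h)\to0,
\end{equation}
uniformly in $\om$ and in all translates $h$ of members of a test family.

By (M1)--(M3), $\eta_{n,\om}(y+B_r)\le C_r$ for all $n$ and $y$, for a.e.\ $\om$. Apply \eqref{EqTruncated} at $S^{-n}\om$ to the translates of a bump function. This gives $\kappa_\om^\ell(y+B_1)\le C$, and $\kappa^\ell_\om\uparrow\kappa_\om$ proves the first claim. For the second, let $B_r$ support $\Hk$ and take $A_\ell$ from (M4). By \eqref{EqTruncated} we may use
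$$\psi_\ell(\om)=C'\one_{A_\ell}(\om)+C'(\kappa_\om-\kappa_\om^\ell)(B_r).\qedhere$$
\end{proof}

\begin{proposition}\label{PropCesaro}
Let $O\in GL_d(\R)$ generate a group with compact closure $H$, and let $do$ be the Haar probability measure of $H$. For $h\in C_c(\R^d)$ and a.e.\ $x$,
$$\lim_{N\to\infty}\frac1N\sum_{n<N}\eta_{n,x}(h\circ O^n)=J\int_H\gamma(h\circ o)\,do.$$
\end{proposition}

\begin{proof}
Since $S$ is mixing, the map $(\om,o)\mapsto(S\om,Oo)$ is ergodic on $\Sigma\times H$. By Birkhoff's theorem, for a.e.\ $\om$ the averages of $\kappa_{S^n\om}(h\circ O^no)$ tend to $\int_H\gamma(h\circ o)\,do$ for a dense set of $o$. These averages are equicontinuous in $o$, by the first part of Lemma~\ref{LemLimit}, so we may take $o=I$. The second part, with Birkhoff's theorem for $\psi_\ell$, allows us to replace $\kappa_{S^n\om}$ by $\eta_{n,\om}$.

Now choose a point $z_i$, with address $\om^i$, in each family of $Z(x)$. Since $L_n^{-1}z_i\to0$, (M2) and (M3) give
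\begin{equation}\label{EqFamilies}
\eta_{n,x}(h)=\sum_{i=1}^J\eta_{n,\om^i}(h)+o(1),
\end{equation}
uniformly on test families. The proposition follows.
\end{proof}

\subsection{Integrable Functions}
The ratio ergodic theorem for balls does not apply to the sets $L_nB_1$. We use instead the classical covering and transference argument of Wiener and Calder\'on.

\begin{proposition}\label{PropTransfer}
Let $(X,\mu)$ be an ergodic measure-preserving $\R^d$-action with an equivariant set $Z(x)$ of frequency one that satisfies {\rm(M3)} for some $\rho\ge1$. For every $f\in L^1(\mu)$, every test family $\Hk$ and a.e.\ $x$,
\begin{equation}\label{EqTransfer}
\lim_{n\to\infty}\ \sup_{h\in\Hk}\Big|\eta^f_{n,x}(h)-\eta_{n,x}(h)\int f\,d\mu\Big|=0.
\end{equation}
\end{proposition}

\begin{proof}
(1) Put $Mf(x)=\sup_n\rho^{-n}\int_{L_nB_1}|f(x-y)|\,dy$ and $Y_r=\{x:Z(x)\cap B_r\ne\emptyset\}$. By ergodicity the sets $Y_r$ exhaust $X$ up to a null set. We claim that
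\begin{equation}\label{EqMaximal}
\mu(Y_r\cap\{Mf>t\})\le C_r\|f\|_1/t.
\end{equation}
Let $A$ be the part of $Y_r$ on which the maximum over $n\le N$ exceeds $t$. Fix $x$ and $R$. For each $y\in B_R$ with $x-y\in A$, choose $n\le N$ such that the integral of $|f(x-\cdot)|$ over $y+L_nB_1$ exceeds $t\rho^n$. Select disjoint sets $y_i+L_{n_i}B_1$ from these greedily, in order of decreasing $n$. The sets $L_nB_1$ are increasing, convex and symmetric, so every such $y$ lies in some $y_i+L_{n_i}B_2$. It also lies within $r$ of $Z(x)$. By (M3),
$$\vol\{y\in B_R:x-y\in A\}\le C_r\sum_i\rho^{n_i}\le\frac{C_r}t\int_{B_R+L_NB_1}|f(x-y)|\,dy.$$
Integrate over $x$, divide by $\vol B_R$, and let $R\to\infty$ and then $N\to\infty$. This proves \eqref{EqMaximal}.

(2) The supremum in \eqref{EqTransfer} is at most $C(Mf(x)+\|f\|_1)$. By \eqref{EqMaximal}, the functions satisfying \eqref{EqTransfer} a.e.\ form a closed subspace of $L^1(\mu)$. By (M3) and equicontinuity, this subspace contains
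\begin{equation}\label{EqG}
g(x)=\#(Z(x)\cap[0,1)^d),
\end{equation}
which has integral one. It also contains $f=f_0-f_0(\cdot-w)$ for $f_0\in L^1(\mu)$ and $w\in\R^d$, because
$$\eta^f_{n,x}(h)=\rho^{-n}\int\big[h(L_n^{-1}y)-h(L_n^{-1}(y-w))\big]f_0(x-y)\,dy=o(1)\,Mf_0(x).$$
A bounded function annihilating the subspace is therefore invariant, hence constant, hence zero. So the subspace is all of $L^1(\mu)$.
\end{proof}

\section{Second Order Ergodic Theorem}\label{SecMain}

\begin{proof}[Proof of Theorem~\ref{ThmTilings}]
A gauge for $\varphi$ is a gauge for its powers. By Lemma~\ref{LemCollar} and Proposition~\ref{PropMarked}, we may work in a marked system with $L_n=\varphi^n$. We may also assume $f\ge0$. Put $\alpha=\log\rho/\log\lam$ and
$$h(y)=\int_1^\lam\one\{q(y)\le r\}\,r^{-\alpha-1}\,dr.$$
Then $0\le h\in C_c(\R^d)$ and $h(0)>0$. Since $q(y)=\lam^nq(O^n\varphi^{-n}y)$, the substitution $R=r\lam^n$ gives
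\begin{equation}\label{EqKernel}
\int_{\lam^n}^{\lam^{n+1}}\int_{q(y)\le R}f(x-y)\,dy\,\frac{dR}{R^{\alpha+1}}=\eta^f_{n,x}(h\circ O^n).
\end{equation}
Sum over $n<N$ and apply Propositions~\ref{PropTransfer} and~\ref{PropCesaro}. We obtain \eqref{EqMain} along $t=\lam^N$, with
$$c=\frac J{\log\lam}\int_H\gamma(h\circ o)\,do\in(0,\infty).$$
The integral in \eqref{EqMain} increases with $t$, so the full limit follows.

If $\alpha=0$, then $B=(1)$ and $Z(x)$ has exactly $J$ points. Let $b(x)$ be their barycentre. The map $x\mapsto x-b(x)$ is invariant, hence a.e.\ constant, so $\mu$ is carried by one orbit.
\end{proof}

The same estimates give limit laws along the sequence of scales $L_n$.

\begin{theorem}\label{ThmLaw}
Consider a marked system with $J=1$, a function $f\in L^1(\mu)$, and a bounded Borel set $D$ with $\gamma(\partial D)=0$. If $x$ has any probability law absolutely continuous with respect to $\mu$, then
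$$\rho^{-n}\int_{L_nD}f(x-y)\,dy\ \longrightarrow\ \kappa_\om(D)\int f\,d\mu$$
in distribution, where $\om$ has law $\PP$.
\end{theorem}

\begin{proof}
Choose a point of $Z(x)$ measurably. By (M1), the law of its address is absolutely continuous with respect to $\PP$. Extend the address to a random two-sided path $\tilde\om$ with the same density. For $h\in C_c(\R^d)$, Lemma~\ref{LemLimit}, \eqref{EqFamilies} and \eqref{EqTransfer} show that $\eta^f_{n,x}(h)-\kappa_{S^n\tilde\om}(h)\int f\,d\mu$ tends to $0$ in probability. By mixing, the law of $S^n\tilde\om$ tends to $\PP$ on every Borel set. So $\eta^f_{n,x}(h)$ converges in law to $\kappa_\om(h)\int f\,d\mu$.

Now take $h^-\le\one_D\le h^+$ in $C_c(\R^d)$ with $\gamma(h^+-h^-)<\eps$. Replacing $\one_D$ by $h^-$ causes an error of at most $\eta^{|f|}_{n,x}(h^+-h^-)$. The limit law of this bound has mean at most $\eps\|f\|_1$. Let $\eps\to0$.
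\end{proof}

By Remark~\ref{RemJ}, the theorem applies to the tiling systems of \cite{MS}, with Euclidean balls of radius $r\lam^n$, for all but countably many $r>0$. It applies to symbolic substitutions as well (Remark~\ref{RemLaw}).

\section{Substitution Dynamical Systems}\label{SecSymbolic}

A letter $a$ is \emph{bounded} if $\sup_n|\sigma^n(a)|<\infty$. We use two facts from \cite[Sections 3 and 4]{BPR}, valid for every substitution. First, each point of $X_\sigma$ is a shift of $\sigma(x)$ for some $x\in X_\sigma$. Second, the points of $X_\sigma$ that consist of bounded letters form finitely many orbits.

\begin{proof}[Proof of Theorem~\ref{ThmSymbolic}]
(1) Some word, of length $\ell$ say, has a cylinder of positive finite measure. Recode $X_\sigma$ by overlapping blocks of length $\ell$. Replace $\sigma$ by the higher block substitution, which sends $w=w_1\dots w_\ell$ to the list of the first $|\sigma(w_1)|$ subwords of length $\ell$ of $\sigma(w)$. Then, keeping the space, pass to a power for which all strongly connected components have primitive or zero matrices. Both facts above remain true, and now $0<\nu[a]<\infty$ for a letter $a$.

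Let $\hat X$ be the compact space of sequences $(x^{(n)},k_n)_{n\ge0}$ with $x^{(n)}$ in the subshift and
$$x^{(n)}=T^{k_n}\sigma(x^{(n+1)}),\qquad0\le k_n<|\sigma(x_0^{(n+1)})|.$$
Moving the origin of $x^{(0)}$ by one step is a homeomorphism of $\hat X$. Lift $\nu$ to $\hat X$ by Lemma~\ref{LemLift}, and let $(X,\mu)$ be the suspension flow with roof $1$.

The edges with range $b$ are the occurrences of letters in $\sigma(b)$. Let $w_e$ be the prefix preceding the occurrence $e$, and put $u_n(e)=|\sigma^n(w_e)|$. Each position of $x^{(0)}$ has an address $\om$. It lies at distance $\sum_{j<n}u_j(\om_j)$ from the left end of the order $n$ block that contains it. With this in place of \eqref{EqPosition}, step (2) of the proof of Proposition~\ref{PropMarked} applies unchanged. After scaling $\nu$, it gives a component $\B$ and a set of marked positions satisfying (M1).

(2) We claim that $\rho>1$. The lift is invertible, ergodic and non-atomic, hence conservative. So the marked positions are a.e.\ unbounded in both directions. If $\rho=1$, then every block contains at most one marked position. The blocks containing a given position $i$ then have bounded length. Some letter is the type of infinitely many of these blocks, so this letter is bounded, and so is its descendant $x_i$. Hence $\nu$ is carried by a countable set, a contradiction.

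(3) For each letter $a$ we have the standard asymptotics
$$|\sigma^n(a)|\sim c_an^{p_a}\lam_a^n,\qquad c_a>0.$$
Indeed, sorting paths by the components that they visit writes $\sum_n|\sigma^n(a)|z^n$ as a finite positive combination of products of powers of $z$ and entries of matrices $(I-zF)^{-1}$, with $F$ primitive. Such an entry is positive on $(0,1/\rho(F))$, and its only pole in $|z|\le1/\rho(F)$ is $1/\rho(F)$. So the sum has a unique pole of least modulus.

A letter occurring in $\sigma(b)$ grows no faster than $b$. Hence $(\lam_b,p_b)$ has the same value $(\lam,p)$ for all $b\in\B$, and $\lam\ge\rho$. Put $\varphi=\lam$ and $L_n=(n+1)^p\lam^n$. Then $u_n(e)/L_n$ has a finite limit $u(e)$ for each edge of $\B$. Blocks of order $n$ with type in $\B$ have length comparable to $L_n$ and contain $O(\rho^n)$ marked positions. This gives (M3).

Since $\rho>1$, the component $\B$ has two edges $e^-,e^+$ with the same range, with $e^-$ to the left of $e^+$. If $\om_j=e^+$, the block of order $j+1$ extends at least $C^{-1}L_j$ to the left of the marked position. If $\om_j=e^-$, the same holds on the right. Both cases occur infinitely often for a.e.\ $\om$, so (M2) holds with $J=1$. For large $\ell$, (M4) holds with $A_\ell$ the set of paths that omit $e^-$ or $e^+$ in $[\ell/2,\ell)$. Thus $(X,\mu)$ is a marked system.

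(4) Let $f\ge0$, and extend $f$ to $X$ so that it is constant along the unit fibres of the suspension. Define
$$\theta_n=\rho^{-n}\sum_{i\in\Z}f(T^ix)\,\delta_{i/L_n}.$$
This is obtained from the occupation measure $\eta^f_n$, at a point of $X$ over $x$, by moving mass through a distance at most $1/L_n$. By Propositions~\ref{PropTransfer} and~\ref{PropCesaro}, for a.e.\ $x$ the measures $\theta_n$ are uniformly bounded on compact sets, and
\begin{equation}\label{EqVague}
\frac1N\sum_{n<N}\theta_n\to\Big(\int f\,d\nu\Big)\gamma\quad\text{vaguely.}
\end{equation}

By \eqref{EqScaling} and Lemma~\ref{LemLimit}, $\gamma\{y\}=\rho^{-k}\gamma\{\lam^ky\}\le C\rho^{-k}$ for all $k$. So $\gamma$ has no atoms. If $\om_n=e^-$, then $\eta_{n,\om}[0,C]\ge C^{-1}$. This happens for a set of $n$ of positive density, so $\gamma[0,C]>0$. By \eqref{EqScaling}, $\gamma[0,1]>0$.

Put $\alpha=\log\rho/\log\lam$, $a(k)=(k/(\log k)^p)^\alpha$, and
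$$h(y)=\int_1^\lam\one\{0\le y\le r\}\,r^{-\alpha-1}\,dr.$$
Then $\gamma(h)>0$, and $h$ is continuous except at $0$. Uniformly for $L_n\le k<L_{n+1}$ we have $a(k)\sim(k/L_n)^\alpha\rho^n(\log\lam)^{-p\alpha}$. Also $L_{n+1}/L_n\to\lam$. Exchanging the sums and comparing the sum over $k$ with an integral, we get
$$\sum_{L_n\le k<L_{n+1}}\frac{\sum_{i=0}^{k-1}f(T^ix)}{k\,a(k)}=(\log\lam)^{p\alpha}\,\theta_n(h)+o(1).$$
Now apply \eqref{EqVague}, and note that $\log L_N\sim N\log\lam$. By monotonicity the theorem follows, with $c=(\log\lam)^{p\alpha-1}\gamma(h)$.
\end{proof}

\begin{remark}\label{RemLaw}
Here $J=1$ and $\gamma$ has no atoms. So Theorem~\ref{ThmLaw} shows that, for every $r>0$, the sums $\rho^{-n}\sum_{0\le i<rL_n}f(T^ix)$ converge in distribution to $\kappa_\om[0,r]\int f\,d\nu$. The difference between these sums and the corresponding integrals tends to $0$ in $L^1$.
\end{remark}

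\section{Block Substitutions and Averages over Balls}\label{SecBlock}

In this section we prove Theorem~\ref{ThmBlock}. The tiles of any tiling in $\Om_\G$ form a translate of the standard grid, so (H1) holds. Collaring and taking powers preserve the class of block substitutions. We fix a marked system given by Proposition~\ref{PropMarked}, and call $(\B,E)$ the \emph{graph associated with $\mu$}. The two cases of the theorem exclude each other, so the choices made here do not matter.

\subsection{Uniform Fibres}
Let $m_1<\dots<m_s$ be the distinct diagonal entries of $\varphi$, with eigenspaces $V_1,\dots,V_s$. Only differences of digits enter $\Delta$, so we may assume that their coordinates in $V_i$ lie in $\{0,\dots,m_i-1\}$. An edge is determined by its range and its digit.

For a finite path $w$ and $2\le i\le s$, let $\pi_iw$ be the sequence of projections of its digits to $V_i\oplus\dots\oplus V_s$. Let $G_i(w)$ be the number of paths $w'$ with $\pi_iw'=\pi_iw$. Let $F_i(w)$ be the number of those that also have the same endpoints as $w$.

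\begin{definition}\label{DefUniform}
The graph has \emph{uniform fibres} if there is $C$ such that $G_i(w)\le CG_i(v)$ for $2\le i\le s$ and all paths $v,w$ of equal length.
\end{definition}

Let $P_i(n)$ be the number of distinct words $\pi_iw$ with $|w|=n$, and fix $n_0$ with $B^{n_0}>0$. Then $P_i(n+n')\le P_i(n)P_i(n')\le P_i(n+n'+n_0)$. Hence $P_i(n)\asymp\rho_i^n$ for some $\rho_i\ge1$, where $\asymp$ means equality up to bounded factors. Uniform fibres thus means that $G_i(w)\asymp(\rho/\rho_i)^{|w|}$. With $\rho_1=\rho$ and $\rho_{s+1}=1$, put
\begin{equation}\label{EqAlpha}
\alpha=\sum_{i=1}^s\frac{\log(\rho_i/\rho_{i+1})}{\log m_i}.
\end{equation}

We have $1\le F_i\le G_i$. Under concatenation $F_i$ is supermultiplicative and $G_i$ is submultiplicative. The sum of $1/F_i$ over a fibre of $\pi_i$ is at most $|\B|^2$, so $\sum_{|w|=n}G_i(w)/F_i(w)\le C\rho^n$. Given the past, a prescribed path of length $n$ has probability at most $C\rho^{-n}$. Therefore there is $C_1\ge1$ such that, for disjoint intervals $K_1,\dots,K_t$,
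\begin{equation}\label{EqFG}
\EE\prod_{l=1}^t\frac{G_i(\om|K_l)}{F_i(\om|K_l)}\le C_1^t.
\end{equation}

Put $\tau_i=1/\log_2m_i$ and $k_i=k_i(j)=\lfloor\tau_ij\rfloor$, so that $m_i^{k_i}\le2^j<m_i^{k_i+1}$. Let $I_i=[k_i,k_{i-1})$ for $2\le i\le s$. Let $Q_j(\om)$ be the set of $\om'\sim\om$ such that, for each $i$, the $V_i$-digits of $\om'$ and $\om$ agree from index $k_i$ on. Finally, let
$$N_\om(R)=\#\{\om'\sim\om:\|\Delta(\om,\om')\|_\infty\le R\}.$$

\begin{lemma}\label{LemCount}
{\rm(i)} $J=1$.

{\rm(ii)} We have $\#Q_j(\om)\le N_\om(2^j)$ and, for large $j$,
$$C^{-1}\rho^{k_s}\prod_{i=2}^sF_i(\om|I_i)\le\#Q_j(\om)\le C\rho^{k_s}\prod_{i=2}^sG_i(\om|I_i).$$

{\rm(iii)} For each $r$, the paths counted by $N_\om(r2^j)$ lie in at most $C_r$ of the sets $Q_j(\om')$. For a.e.\ $\om$ and all large $j$, $N_\om(r2^j)\le j^2\,\#Q_j(\om)$.
\end{lemma}

\begin{proof}
(i) The tilings $\varphi^n\T_n$ are nested grids. If two marked tiles have no common ancestor, then a hyperplane belonging to all these grids separates them. In the corresponding coordinate, the digits of one address are eventually $0$ and those of the other are eventually $m_i-1$. This is impossible, because almost every address contains every edge infinitely often.

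(ii) On $Q_j(\om)$, the coordinates of $\Delta$ in $V_i$ are less than $m_i^{k_i}$ in modulus. A path lies in $Q_j(\om)$ exactly when it equals $\om$ from index $k_1$ on and has the same $\pi_i$-image as $\om$ on each $I_i$. This gives the upper bound. The lower bound counts the paths that also have the same vertices as $\om$ at the indices $k_i$.

(iii) For fixed $\om$, the set $Q_j(\om')$ is determined by the integer vector whose $V_i$-component is that of $\sum_{n\ge k_i}m_i^{n-k_i}(u(\om'_n)-u(\om_n))$. This vector is bounded when $\|\Delta\|_\infty\le r2^j$, which proves the first claim. The measure $\PP_0$ gives equal mass to cylinders with the same length and range, so it is invariant for the relation $\sim$. Exchanging $\om$ and $\om'$, we get
$$\int\frac{N_\om(r2^j)}{\#Q_j(\om)}\,d\PP_0=\int\sum_{\|\Delta(\om,\om')\|_\infty\le r2^j}\frac1{\#Q_j(\om')}\,d\PP_0(\om)\le C_r.$$
Apply Markov's inequality and the Borel--Cantelli lemma.
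\end{proof}

\subsection{The Non-Uniform Case}

\begin{lemma}\label{LemPlant}
There is $C_0\ge0$, depending only on the graph, with the following property. Let $0<\beta<1/2$, and let $v,w$ be paths of equal length. Then there are $\delta>0$ and a random pair $(\om^v,\om^w)$ in $\Sigma^+\times\Sigma^+$, with both marginals absolutely continuous with respect to $\PP$, such that for $2\le i\le s$, $0\le a<b$ and $I=[\lfloor aj\rfloor,\lfloor bj\rfloor)$, almost surely
$$\liminf_{j\to\infty}j^{-\beta}\log\frac{F_i(\om^w|I)}{G_i(\om^v|I)}\ge\delta\,(b^\beta-a^\beta)\Big(\log\frac{F_i(w)}{G_i(v)}-C_0\Big).$$
\end{lemma}

\begin{proof}
Let $\ell=|v|+2n_0$, and let $\om$ have law $\PP$. For $k\ge1$, select the segment $[k\ell,(k+1)\ell)$ with probability $\eps_k=k^{\beta-1}$, independently of everything else. On each selected segment, replace $\om$ by a path with the same endpoints that consists of $n_0$ edges, then $v$, then $n_0$ edges. The replacement is to depend only on the endpoints. Call the result $\om^v$. Define $\om^w$ in the same way, with the same $\om$ and the same selection.

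Condition on the vertices at the multiples of $\ell$, which have not been changed. The segments of $\om$ are then independent and uniform among the paths with the given endpoints. The segments of $\om^v$ are also independent. The density of the $k$th one with respect to the uniform law has second moment at most $1+|E|^\ell\eps_k^2$. Since $\sum\eps_k^2<\infty$, the products of these densities form an $L^2$-bounded martingale. So the law of $\om^v$ is absolutely continuous, and likewise that of $\om^w$.

Let $t$ be the number of selected segments contained in $I$. By the strong law of large numbers, $t\sim\delta(b^\beta-a^\beta)j^\beta$ with $\delta=1/(\beta\ell^\beta)$. At most two further selected segments meet $I$. Removing all selected segments from $I$ leaves at most $t+1$ intervals $K$, on which $\om^v=\om^w=\om$. Hence
$$\frac{F_i(\om^w|I)}{G_i(\om^v|I)}\ge|E|^{-2\ell}\Big(\frac{F_i(w)}{|E|^{2n_0}G_i(v)}\Big)^t\prod_K\frac{F_i(\om|K)}{G_i(\om|K)}.$$
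Apply \eqref{EqFG} conditionally on the selection. By the Borel--Cantelli lemma, the last product is at least $j^{-2}C_1^{-t-1}$ for all large $j$. Take $C_0=\log(|E|^{2n_0}C_1)$.
\end{proof}

Let $\mathbf v_n,\mathbf w_n$ be independent $\PP$-random paths of length $n$.

\begin{lemma}\label{LemTight}
If $\sup_n\EE|\log G_i(\mathbf w_n)-\log G_i(\mathbf v_n)|<\infty$ for $2\le i\le s$, then the graph has uniform fibres.
\end{lemma}

\begin{proof}
Let $g_n=\EE\log G_i(\mathbf v_n)$. By Jensen's inequality, $\log G_i(\om|[0,n))-g_n$ is bounded in $L^1(\PP)$. By \eqref{EqFG}, so is $\log F_i(\om|[0,n))-g_n$. Both sequences are therefore tight under any absolutely continuous law. Hence the sequence $\log F_i(\om^w|[0,n))-\log G_i(\om^v|[0,n))$ is tight. Lemma~\ref{LemPlant}, with $a=0$ and $b=1$, forces $F_i(w)\le\exp(C_0)G_i(v)$ for all $v,w$ of equal length. Summing over the possible endpoints gives $G_i(w)\le|\B|^2\exp(C_0)G_i(v)$.
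\end{proof}

We will use Hochman's ratio ergodic theorem \cite{H}. It states that for a free ergodic measure-preserving $\R^d$-action on a standard $\sigma$-finite space, and for $f,g\in L^1$ with $\int g\ne0$, the ratio of the ergodic integrals of $f$ and $g$ over the balls of any norm tends a.e.\ to $\int f/\int g$. The action on $X$ is free, because a period must lie in $\varphi^n\Z^d$ for all $n$.

\begin{proof}[Proof of Theorem~\ref{ThmBlock}{\rm(ii)}]
(1) A replacement may raise the count for one projection and lower it for another. We avoid cancellation by varying $\beta$. Put $c_i(\beta)=\tau_{i-1}^\beta-\tau_i^\beta>0$. We claim that there are $\beta\in(0,1/2)$ and paths $v,w$ of equal length with
\begin{equation}\label{EqGain}
\sum_{i=2}^sc_i(\beta)\Big(\log\frac{F_i(w)}{G_i(v)}-C_0\Big)>0.
\end{equation}
If not, then for every $\beta$,
$$\sum_ic_i(\beta)\log\frac{G_i(\mathbf w_n)}{G_i(\mathbf v_n)}\le\sum_ic_i(\beta)\Big(C_0+\log\frac{G_i(\mathbf w_n)}{F_i(\mathbf w_n)}\Big).$$
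The right side is bounded in $L^1$, by \eqref{EqFG}. The left side has a symmetric law, so it is bounded in $L^1$ too. The functions $\beta\mapsto\tau_i^\beta$ are linearly independent, so the vectors $(c_i(\beta))_i$ span $\R^{s-1}$. Hence each $\log(G_i(\mathbf w_n)/G_i(\mathbf v_n))$ is bounded in $L^1$. By Lemma~\ref{LemTight} the fibres are uniform, contrary to our assumption.

(2) Take the pair $(\om^v,\om^w)$ for these $\beta,v,w$. Apply Lemma~\ref{LemPlant} to the intervals $I_i$, and use \eqref{EqGain} and Lemma~\ref{LemCount}. We find $\delta'>0$ such that almost surely, for every integer $r\ge1$ and all large $j$,
$$N_{\om^v}(r2^j)\le Cj^2\exp(-\delta'j^\beta)\,N_{\om^w}(2^j).$$
Thus $N_{\om^v}(rR)/N_{\om^w}(R)\to0$ as $R\to\infty$, for every $r$.

(3) The function $g$ of \eqref{EqG} is now an indicator function. Under the probability measure $g\,d\mu$, the address $\om$ of the marked point in $[0,1)^d$ has law $\PP_0$. Disintegrate $g\,d\mu$ over $\om$, and draw $x$ and $x'$ from the conditional measures at $\om^v$ and $\om^w$. Both have absolutely continuous laws. Since $J=1$, for large $R$ we have
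$$N_\om(R/C)\le\int_{q(y)\le R}g(x-y)\,dy\le N_\om(CR).$$
So the ratio of the integrals of $g$ at $x$ and $x'$ tends to $0$. By the ratio ergodic theorem, the same holds for $f$. Let $\T,\T'$ be the images of $x,x'$.

Finally, write $W_t(\T)$ for the weighted integral in the theorem. Almost surely $W_t(\T)\le\eps W_t(\T')+o(1)$ for every $\eps>0$. Hence the two cannot both have positive finite limits.
\end{proof}

\subsection{The Uniform Case}
A ball now sees $s$ different levels of the hierarchy at once, so Birkhoff's theorem no longer suffices. We use a variance estimate.

\begin{proof}[Proof of Theorem~\ref{ThmBlock}{\rm(i)}]
(1) Summation by parts in \eqref{EqAlpha} gives
$$\rho^{k_s}\prod_{i=2}^s(\rho/\rho_i)^{k_{i-1}-k_i}\asymp2^{\alpha j}.$$
By Lemma~\ref{LemCount}, $N_\om(R)\le CR^\alpha$ for all $\om$ and all $R\ge1$. By Lemma~\ref{LemCount}(ii), \eqref{EqFG} and Jensen's inequality, $\EE N_\om(R)\ge C^{-1}R^\alpha$. Since $J=1$, Proposition~\ref{PropTransfer} applies with $2^nI$ in place of $L_n$ and $2^\alpha$ in place of $\rho$.

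For $h\in C_c(\R^d)$, consider the uniformly bounded variables
$$X_j(\om)=2^{-\alpha j}\sum_{\om'\sim\om}h(2^{-j}\Delta(\om,\om')).$$
It suffices to show that their Ces\`aro averages converge a.e.\ to a constant. Indeed, if $h\ge0$ and $h(0)>0$, then the constant is positive by the lower bound on $\EE N_\om(R)$. We then conclude by \eqref{EqKernel}, with $\lam=2$ and $O=I$.

(2) Let $h$ be supported in $\{\|y\|_\infty\le r\}$, and fix a large even $\ell$. For large $j$, define $X_j^\ell$ by making two changes in $X_j$. First, keep only the paths $\om'$ whose $V_i$-digits agree with those of $\om$ from index $k_i+\ell$ on, for each $i$. Second, drop from the $V_i$-component of $\Delta$ the terms with index below $k_i-\ell$. The second change moves $2^{-j}\Delta$ by at most $2^{-\ell}$.

Suppose that the first change removes a non-zero term. Then, in some coordinate of some $V_i$, the digits $d_n$ of $\om$ differ from those of $\om'$ at an index $\ge k_i+\ell$. The integer $\sum_{n<k_i+\ell}d_nm_i^n$ must then lie within $r2^j<rm_i^{k_i+1}$ of $0$ or of $m_i^{k_i+\ell}$. So $d_n$ is constant on $[k_i+\ell/2,k_i+\ell)$. But this coordinate is not constant on $E$. Hence $S^{k_i}\om\in A'_\ell$, where $A'_\ell$ is the set of paths that omit some edge in $[\ell/2,\ell)$.

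We have $\PP(A'_\ell)\to0$. Also $k_i(j)\le j$, and the maps $j\mapsto k_i(j)$ have bounded multiplicity. By Birkhoff's theorem and the uniform continuity of $h$,
$$\lim_{\ell\to\infty}\limsup_{N\to\infty}\frac1N\sum_{j<N}|X_j-X_j^\ell|=0\quad\text{a.e.}$$
It remains to treat $X_j^\ell$ for fixed $\ell$.

(3) Consider the windows $W_i=[k_i-\ell,k_i+\ell)$ and the gaps $H_i=[k_i+\ell,k_{i-1}-\ell)$. Define matrices
$$M_i(w)_{ab}=(\rho_i/\rho)^{|w|}\,\#\{w'\text{ from }a\text{ to }b:\ \pi_iw'=\pi_iw\}.$$
They are multiplicative in $w$, and they are bounded because the fibres are uniform. Sort the terms of $X_j^\ell$ by the restrictions of $\om$ and $\om'$ to the windows. On $H_i$, the only conditions on $\om'$ are its endpoints and its $\pi_i$-image. Below $W_s$ there are $\rho^{k_s-\ell}(\zeta_b+o(1))$ choices, where $b$ is the initial vertex of $\om'|W_s$. So, up to a uniform $o(1)$, $X_j^\ell$ is a sum of terms $\chi(j)Y_j$ over a finite index set independent of $j$, where
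$$Y_j=\prod_{i=1}^s\one\{\om|W_i=w_i\}\prod_{i=2}^sM_i(\om|H_i)_{a_ib_i}.$$
The coefficient $\chi(j)$ is a continuous function on $[0,1]^s$, evaluated at the fractional parts of the numbers $\tau_ij$.

For fixed $i$ and $k=1,2$, let $\Lambda_k$ be the block matrix whose $(t,t')$ block is
$$\sum_{e\text{ from }t\text{ to }t'}\frac{\xi_{t'}}{\rho\,\xi_t}\,M_i(e)^{\otimes k}\qquad(t,t'\in\B).$$
The $(t,t')$ block of $\Lambda_k^n$ is the expectation of $M_i(\om|[0,n))^{\otimes k}\one\{\so(\om_n)=t'\}$ given $\so(\om_0)=t$. Thus $\Lambda_k$ is non-negative and has bounded powers. By the Perron--Frobenius theorem, its eigenvalues of modulus one are roots of unity, and by boundedness they are semisimple. So $\Lambda_k^n$ is a periodic sequence plus an exponentially small error. Let $D$ be a common period for all $i$ and $k$.

By the Markov property, $\EE Y_j$ is a constant times a product of entries of the matrices $\Lambda_1^{|H_i|}$. Hence $\chi(j)\EE Y_j=\Phi(j\tau)+o(1)$, where $\tau=(\tau_i)$ and $\Phi$ is a bounded function on $(\R/D\Z)^s$ that is continuous on each half-open unit cube. On the closed subgroup generated by $\tau$, each coordinate either takes finitely many values or is uniformly distributed. So the restriction of $\Phi$ to this subgroup is continuous almost everywhere. By Weyl's theorem, the Ces\`aro averages of $\chi(j)\EE Y_j$ converge.

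(4) Let $\F_n$ be generated by the $\om_k$ with $k<n$. For $n\in\Z$ put
$$D_{j,n}=\EE(Y_j\mid\F_{n+1})-\EE(Y_j\mid\F_n).$$
We claim that, for some $\vartheta<1$,
\begin{equation}\label{EqMartingale}
\|D_{j,n}\|_2\le C\sum_{i=1}^s\vartheta^{|n-k_i(j)|}.
\end{equation}
Above $W_1$ the left side is zero. In the windows the bound is trivial, and below $W_s$ it follows from exponential mixing.

To treat $n\in H_i$, fix $a,b,t\in\B$ and put
$$U_k=M_i(\om|[0,k))_{ab}\,\one\{\so(\om_k)=t\},\qquad\Psi(l,l')=\|\EE(U_{l+l'}\mid\F_l)\|_2^2.$$
We have
$$\EE(U_{l+l'}\mid\F_l)=\sum_{a'}M_i(\om|[0,l))_{aa'}\,(\Lambda_1^{l'})_{(\so(\om_l),a'),(t,b)}.$$
So $\Psi(l,l')$ is a fixed polynomial in the entries of $\Lambda_2^l$ and $\Lambda_1^{l'}$. The difference
$$\Gamma(l,l')=\Psi(l+1,l')-\Psi(l,l'+1)$$
is the squared norm of a martingale difference of $U_{l+l'+1}$, so it is non-negative. It equals a function $\Gamma_\infty\ge0$, periodic in both variables, plus an error that is exponentially small in $\min(l,l')$. The sums $\sum_{l+l'=k}\Gamma(l,l')$ telescope, so they are bounded in $k$. A positive value of $\Gamma_\infty$ would make them unbounded. Hence $\Gamma_\infty=0$.

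Now write $H_i=[n-l,n+l'+1)$. The factors of $Y_j$ below $H_i$ are bounded and $\F_{n-l}$-measurable. By the Markov property, the factors above $H_i$ may be replaced in $D_{j,n}$ by a bounded function of the last vertex of $\om|H_i$. Therefore $\|D_{j,n}\|_2^2\le C\sum_{a,b,t}\Gamma(l,l')$, which proves \eqref{EqMartingale}.

(5) By \eqref{EqMartingale}, the sums $\sum_j\|D_{j,n}\|_2$ and $\sum_n\|D_{j,n}\|_2$ are uniformly bounded. By orthogonality,
$$\operatorname{Var}\Big(\sum_{j<N}\chi(j)Y_j\Big)\le C\sum_n\Big(\sum_{j<N}\|D_{j,n}\|_2\Big)^2=O(N).$$
Chebyshev's inequality and the Borel--Cantelli lemma show that the averages of $\chi(j)(Y_j-\EE Y_j)$ tend to $0$ a.e.\ as $N$ runs through the squares. The terms are bounded, so this holds for all $N$. With step (3), this completes the proof.
\end{proof}

\section{Examples and open questions}\label{SecExamples}

In the first three examples $\B$ is a single letter, and almost every address determines a sequence or a tiling. The uniform Bernoulli measure on addresses is invariant and ergodic for $\sim$. It therefore defines an ergodic invariant measure for which this letter has frequency one, and we use that measure.

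\begin{example}\label{ExSymbolic}
The first question of \cite{MS} singles out the substitution
$$0\mapsto00000,\qquad1\mapsto1111,\qquad2\mapsto20212.$$
Here $\B=\{2\}$, $\rho=3$ and $|\sigma^n(2)|\sim5^n/2$. Theorem~\ref{ThmSymbolic} holds with $\alpha=\log3/\log5$ and $p=0$.

For $0\mapsto000$, $1\mapsto1101$, $2\mapsto212$ and $\B=\{2\}$, we have $\rho=2$ and $|\sigma^n(2)|\sim n3^{n-1}$. The normalization is $(k/\log k)^{\log2/\log3}$, so no pure power of $k$ would do.
\end{example}

\begin{example}
For Fisher's substitution the digits are $0$ and $2$. The point $y=\sum_{j<0}3^ju(\om_j)$ is distributed according to the Cantor measure, and $\kappa_\om[0,1]$ is the Cantor measure of $[y,1]$. By Remark~\ref{RemLaw}, if $\int f\,d\nu=1$, then $2^{-n}\sum_{0\le i<3^n}f(T^ix)$ converges in distribution to the uniform law on $[0,1]$. This was predicted in \cite{MS}.
\end{example}

\begin{example}\label{ExCarpet}
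Let $\varphi=\operatorname{diag}(2,3)$ and $\A=\{0,1\}$. Let $\G(0)$ consist of $0$'s, and let $\G(1)$ have $1$'s exactly on a set $\mathcal D\subset\{0,1\}\times\{0,1,2\}$. The fibres are uniform if and only if all non-empty rows of $\mathcal D$ have the same size. The graph-directed set is a Bedford--McMullen carpet, whose dimensions depend on the columns \cite{McM}.

For $\mathcal D=\{(0,0),(1,1),(0,2)\}$, the second-order theorem over balls holds with $\alpha=1$. The carpet has Hausdorff dimension $\log_2(1+2^{\log_32})\approx1.35$.

For $\mathcal D=\{(0,0),(1,0),(0,1),(1,2)\}$, the carpet has equal Hausdorff and box dimensions. Nevertheless Theorem~\ref{ThmBlock}(ii) applies, and there is no second-order theorem over balls.
\end{example}

\begin{example}\label{ExFLC}
We show that FLC is needed in (H1), even for $\varphi=3I$ in the plane. Let $0$ and $1$ be unit squares. Let $\G(0)$ consist of $0$'s, and let $\G(1)$ have $1$'s exactly in its four corners. Choose $\delta\in(0,1)$ whose ternary expansion uses only the digits $0$ and $2$ and contains every finite word in them. Add a $\delta\times1$ prototile, which is substituted by nine copies of itself. Add also a $(1+\delta)\times1$ prototile. Each row of its substitution consists of three squares and three $\delta\times1$ tiles, arranged so that some $1$ lies on top of another $1$, shifted to the right by $\delta$.

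Let $A$ be the set of perfect squares, and let $\eps\in\{0,2\}^A$ take both values infinitely often. Put $d_n=d_n'=\eps_n$ for $n\in A$, and $(d_n,d_n')=(0,2)$ otherwise. Tile the upper half-plane by the nested patches $\G^n(1)$ with lower left corner $(-\sum_{j<n}3^jd_j,0)$. Tile the lower half-plane by those with upper left corner $(-\sum_{j<n}3^jd'_j,0)$. Call the result $\T(\eps)$. It belongs to $\Om_\G$: for each $N$, some $3^n\delta$ has fractional part at most $3^{-N}$ and has last $N$ integer digits $d_j'-d_j$, $j<N$.

Call two vertically adjacent $1$'s a domino. Dominoes occur only along the horizontal axis. By uniqueness of balanced ternary expansions, they occur at the positions $\sum_{n\in A}3^n(\eps_n'-\eps_n)$, where $\eps'$ differs from $\eps$ in finitely many places. Moving the origin to such a position gives $\T(\eps')$. So the uniform Bernoulli measure on $\{0,2\}^A$ defines an ergodic invariant measure for which dominoes have frequency one. It is positive and finite on the open set of tilings with $1$'s near both positions of a fixed domino.

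The number of dominoes within distance $R$ is comparable to $2^{\sqrt{\log_3R}}$. This is unbounded but smaller than every positive power of $R$. Hence \eqref{EqMain} fails for every $\alpha$ and $c$.
\end{example}

\subsection{Open questions}
1. Theorem~\ref{ThmBlock} is proved only for block substitutions. For other self-affine substitutions the projected tiles may overlap without coinciding, and we do not know a criterion for the second-order theorem over Euclidean balls.

2. Does a central limit theorem hold for the logarithmic averages in \eqref{EqMain}, for local functions $f$? When is its variance positive?

\end{document}
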